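\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\hp}{\mathrm{hp}}
\newcommand{\PG}{\mathrm{PG}}

\title{Bollob\'as-Erd\H{o}s graphs below every inverse Ramsey number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Q(p,n)$ be the least independence number of an $n$-vertex $K_p$-free graph. For every $p\ge3$ we construct $K_{2p}$-free graphs with $(1/8-o(1))n^2$ edges and independence number $o(\Q(p,n))$. This supplies, for all $p$, the analogues of the Bollob\'as-Erd\H{o}s graph asked for by Balogh, Chen, McCourt and Murley. It follows that, for all $p\ge3$ and $k\ge2$, the Ramsey-Tur\'an density of $K_{kp}$ just below $\Q(p,n)$ lies strictly between two consecutive Tur\'an densities.

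The construction adds Borsuk-type edges to Brada\v{c}'s flag graph through a rank-one perturbation of its incidence relation.
\end{abstract}

\section{Introduction}

\subsection{History}

The Ramsey-Tur\'an number $\RT(n,H,f(n))$ is the largest size of an $H$-free graph of order $n$ whose independent sets have at most $f(n)$ vertices. Its limit after division by $n^2$ is denoted by $\rho\tau(H,f)$, and $\rho\tau(H,o(f))=\lim_{\delta\to0}\rho\tau(H,\delta f)$. Lower and upper bounds on these densities refer to the lower and upper limits.

Szemer\'edi~\cite{Sz} and Bollob\'as and Erd\H{o}s~\cite{BE} showed that $\rho\tau(K_4,o(n))=1/8$. The lower bound comes from a graph on a high-dimensional sphere. Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS} used this graph in proving that
\[
\rho\tau(K_{2k},o(n))=\frac12\cdot\frac{3k-5}{3k-2}.
\]

Smaller independence numbers were studied by Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSS}, by Sudakov~\cite{Sud}, and systematically by Balogh, Hu and Simonovits~\cite{BHS}. The relevant scales are the inverse Ramsey numbers $\Q(p,n)$; the classical setting is $\Q(2,n)=n$. It follows from~\cite{EHSSS,BHS} that
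\begin{equation}\label{old}
\rho\tau(K_s,o(\Q(p,n)))\le\frac12\left(1-\frac p{s-1}\right).
\end{equation}
Kim, Kim and Liu~\cite{KKL} and Balogh, Chen, McCourt and Murley~\cite{BCMM} improved this for several small cliques.

For $p\ge3$, the lower bounds in these papers are joins of Ramsey graphs, so they are Tur\'an densities. For $K_{2p}$ they give only $0$, against the upper bound $(p-1)/(4p)$. The authors of~\cite{BCMM} identified the missing ingredient as an analogue of the Bollob\'as-Erd\H{o}s graph for $p\ge3$, and asked for one. The geometric constructions in~\cite{BL,LRSS} put a $K_p$ in every vertex set of linear size, which is a weaker requirement than $\alpha(G)=o(\Q(p,n))$.

Much more is now known about $\Q(p,n)$ itself. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved that
\begin{equation}\label{aks}
\Q(p,n)=\Omega\left(\big(n\log^{p-2}n\big)^{1/(p-1)}\right).
\end{equation}
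This is sharp up to a polylogarithmic factor, by Mattheus and Verstra\"ete~\cite{MV} for $p=4$ and by Brada\v{c}~\cite{Br} for all $p$. OpenAI~\cite{OAI} reduced the gap to $(\log n)^{o(1)}$ and Davis~\cite{Dav} reduced it to a power of $\log\log n$; see also Chen~\cite{Chen} and Wang~\cite{Wang}.

\subsection{Main Results}

We construct the requested graphs for every $p$. Put
\[
f_p(n)=\Q(p,n)\exp\big(-(\log\log n)^{1/3}\big).
\]

\begin{theorem}\label{main}
For every $p\ge3$ we have $\RT(n,K_{2p},f_p(n))\ge(1/8-o(1))n^2$. In particular,
\[
\rho\tau(K_{2p},o(\Q(p,n)))\ge\frac18.
\]
\end{theorem}

\begin{theorem}\label{general}
For all $p\ge3$ and $k\ge2$,
\[
\rho\tau(K_{kp},o(\Q(p,n)))\ge\rho\tau(K_{kp},f_p)\ge\frac12\cdot\frac{3k-5}{3k-2}.
\]
\end{theorem}

\noindent\textbf{Remark.} The theorems are unconditional, although the order of $\Q(p,n)$ is unknown for $p\ge5$. They show that $K_{kp}$ passes through at least three phases near $n^{1/(p-1)}$.

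\medskip
\noindent$\bullet$ At $\Q(p,n)$ its density is at least $\frac12(1-\frac1k)$, by joining $k$ optimal $K_p$-free graphs.

\medskip
\noindent$\bullet$ Between $f_p(n)$ and $o(\Q(p,n))$ its density is strictly between $\frac12(1-\frac1{k-1})$ and $\frac12(1-\frac1k)$, by Theorem~\ref{general} and~\eqref{old}.

\medskip
\noindent$\bullet$ At $n^{1/(p-1)-\delta}$, for small fixed $\delta>0$, its density is $\frac12(1-\frac1{k-1})$, by~\cite{BHS} and~\cite{Br}.

\section{Preliminaries}

\subsection{Definitions and Notation}

Fix $d=p-1\ge2$ and let $q$ be a large prime. Logarithms are natural, implicit constants depend only on $d$, and $o(1)$ refers to $q\to\infty$. Set
\begin{gather*}
\sigma=\log q,\qquad Z=\log\sigma,\qquad \rho=Z^3,\qquad \Lambda=\exp(Z^{0.35}),\qquad \varepsilon=\Lambda^{-1/10},\\
\ell_0=\lceil\Lambda q\sigma\rceil,\qquad N=\lfloor q^{d-1}\ell_0\Lambda^{2d}\rfloor.
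\end{gather*}
Thus $\Lambda$ exceeds every fixed power of $Z$, while $\Lambda=\sigma^{o(1)}$. The integer $\ell$ always lies in $[\ell_0/2,\ell_0]$.

For a point $a$ and a hyperplane $b$ of $\PG(d,q)$, write $a\perp b$ if they are incident; the pair $(a,b)$ is then a \emph{flag}. A measure $\mu$ on flags has marginals $\mu^{\pt}$ and $\mu^{\hp}$ on points and hyperplanes. Its \emph{labels} are
\[
u(a)=-\log\mu^{\pt}(a),\qquad w(b)=-\log\mu^{\hp}(b).
\]
We write $\|\mu\|_\infty$ for the largest atom of a measure, and $x_+=\max(x,0)$.

A \emph{mask} is a graph on $[\ell]$ with independence number at most $\rho$. Positions adjacent in the mask are \emph{linked}. An \emph{item} is a position together with a flag. Two items $(i,a,b)$ and $(j,a',b')$ with $i<j$ \emph{conflict} if $i,j$ are linked, $a\perp b'$ and $a'\not\perp b$. This notion is preserved if we reverse the order and exchange points with hyperplanes. We call this symmetry \emph{duality}.

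A \emph{system} consists of a mask and measures $\mu_1,\dots,\mu_\ell$ on flags, each of total mass at most $1$. The item $(i,a,b)$ has mass $\mu_i(a,b)$ and takes its labels from $\mu_i$. The mass of a pair of items is the product of their masses. The \emph{conflict mass} is the total mass of conflicting pairs.

\subsection{Tools}

Let $M$ be the incidence matrix of $\PG(d,q)$ and $\theta=(1-o(1))/q\le1/q$ its density. Subtracting $\theta$ from every entry gives a matrix $M_0$ of operator norm $q^{(d-1)/2}$. Hence, for measures $\mu$ on points and $\nu$ on hyperplanes,
\begin{equation}\label{mix}
\Big|\sum_{a\perp b}\mu(a)\nu(b)-\theta\|\mu\|_1\|\nu\|_1\Big|\le q^{(d-1)/2}\|\mu\|_2\|\nu\|_2,
\end{equation}
and, if $\mu$ is a probability measure,
\begin{equation}\label{var}
\sum_b\big(\mu\{a:a\perp b\}-\theta\big)^2\le q^{d-1}\|\mu\|_\infty.
\end{equation}

The only nonstandard result that we import is the following one from the preprint of Chen, which builds on~\cite{OAI}. We state its bound on description length as a bound on the size of a family.

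\begin{lemma}[{\cite[Proposition 5.1]{Chen}}]\label{sparse}
Let $U$ be a set of points and $V$ a set of hyperplanes. Suppose that $Z^{200001}\le K\le\sigma$, $m\le|U|$, $m'\le|V|$ and $mm'\ge q^{d+1}e^{-30K}$. There is a family of at most
\[
\exp\left(O\Big(qKZ^{20}\Big(K+\log\frac{|U||V|}{mm'}\Big)\Big)\right)
\]
subsets of $U$, each of size $O(q^{d+1}/m')$, with the following property. If $\mu,\nu$ are probability measures on $U,V$ with
\[
\|\mu\|_\infty\le1/m,\qquad\|\nu\|_\infty\le1/m',\qquad\P_{\mu\otimes\nu}(a\perp b)\le Z^{-20}/q,
\]
then some member of the family has $\mu$-mass at least $0.9$.
\end{lemma}

Chen assumes $d\ge3$. For $d=2$, embed the plane in $\PG(3,q)$ and spread the mass of each line evenly over the $q$ other planes through it. This multiplies both $|V|$ and $m'$ by $q$, so the case $d=3$ gives the assertion.

\begin{lemma}\label{turan}
Give the positions of a mask weights $x_i\in[0,1]$, and let $x\ge1$. The positions whose later linked positions have total weight less than $x$ have total weight at most $3\rho x$.
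\end{lemma}

\begin{proof}
Let these positions have total weight $m$. Apply the Motzkin-Straus inequality to the subgraph they induce. It gives
\[
m^2/\rho\le\sum x_i^2+2\sum_{i<j\text{ linked}}x_ix_j\le m+2mx.\qedhere
\]
\end{proof}

The next observation is a variant of~\cite[Lemma 3.4]{Chen}.

\begin{lemma}\label{table}
Let $Y$ be a random subset of a set $\Omega$ with $|\Omega|\le q^{d+1}$, and let $0<\beta\le1$. There is a family of at most $\lceil q^{d+3}/\beta\rceil$ sets with the following property. If a probability measure $\lambda$ and a number $x$ satisfy $\P(|Y|\le x,\ \lambda(Y)\ge0.9)\ge\beta$, then some member has size at most $x$ and $\lambda$-mass at least $0.8$.
\end{lemma}

\begin{proof}
Round $x$ down to an integer and the atoms of $\lambda$ down to multiples of $1/(10|\Omega|)$. This loses mass at most $0.1$ and leaves at most $\exp(q^{d+2})$ possibilities. A list of $\lceil q^{d+3}/\beta\rceil$ independent copies of $Y$ fails for any given one with probability at most $\exp(-q^{d+3})$.
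\end{proof}

\subsection{Geometric Types}

Let $h=2\lfloor Z^{0.9}/2\rfloor$, $\eta=Z^{-1/4}$ and $\zeta=\exp(-Z^{0.39})$. Consider the unit sphere of $\mathbb C^{h/2}$ with its real inner product, and fix an $\eta^2$-net of size at most $(3/\eta^2)^h$. A \emph{type} is a pair $\tau=(x,z)$ of net points. The set $\cT$ of types has size $T=\sigma^{o(1)}$. Let $\pi$ be the law of the type obtained by rounding two independent uniform points of the sphere to the net.

Put $g(x,z)=(-x,\mathrm{i}z)$, and measure distance between pairs by the larger of the two coordinate distances. For types $\tau=(x,z)$ and $\tau'=(x',z')$:

\medskip
\noindent$\bullet$ write $\tau\to\tau'$ if $\tau'$ is within distance $\eta$ of $g\tau$;

\noindent$\bullet$ call them \emph{positive} if $\langle x,x'\rangle>\eta^2$;

\noindent$\bullet$ call them \emph{compatible} if they are positive and $\langle z,z'\rangle\ge-1/2$.

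\medskip
\noindent Every type is compatible with itself. Parts (i)--(iii) below are the ingredients of~\cite{BE}.

\begin{lemma}\label{types}
\emph{(i)} Two independent types of law $\pi$ are positive with probability at least $1/2-o(1)$.

\noindent\emph{(ii)} If $\tau_1\to\tau_2$ and $\tau_1'\to\tau_2'$, then one of the four pairs $\tau_i,\tau_j'$ is not positive.

\noindent\emph{(iii)} If $\pi(A),\pi(B)>\zeta$, then $\tau\to\tau'$ for some $\tau\in A$ and $\tau'\in B$.

\noindent\emph{(iv)} Every list of more than $\rho$ types contains two compatible entries.
\end{lemma}

\begin{proof}
Two uniform unit vectors have inner product above $3\eta^2$ with probability $1/2-O(\eta^2\sqrt h)$, which gives (i). If (ii) failed, then
\[
4\eta^2<\langle x_1+x_2,x_1'+x_2'\rangle\le\eta^2.
\]
By concentration of measure on a product of two spheres~\cite{Led}, any two sets of measure above $\zeta$ are at distance $O(\sqrt{\log(1/\zeta)/h})=o(\eta)$. As $g$ preserves measure and distance, (iii) follows.

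For (iv) we use the linear programming bound for spherical codes. Put $s=\eta^2$, and suppose that unit vectors $x_1,\dots,x_m$ have pairwise inner products at most $s$. The polynomial
\[
P(t)=(t-s)(t+2s)^2=t^3+3st^2-4s^3
\]
is nonpositive for $t\le s$. Also $\sum_{i,j}\langle x_i,x_j\rangle^3\ge0$ and $\sum_{i,j}\langle x_i,x_j\rangle^2\ge m^2/h$. Since $s^2h=o(1)$,
\[
2m\ge\sum_{i,j}P(\langle x_i,x_j\rangle)\ge2sm^2/h,
\]
so $m\le Z^{1.4}$. No three unit vectors have all their pairwise inner products below $-1/2$. A list without a compatible pair therefore has length less than the Ramsey number $\R(3,\lfloor Z^{1.4}\rfloor+1)\le Z^3$.
\end{proof}

\subsection{Proof Idea of the Main Results}

Each vertex receives a random flag and a random type. We keep the edges of Brada\v{c}'s $K_p$-free graph between compatible types, and add \emph{special} edges along the relation $\to$. On any clique the special edges change the incidence equations by a matrix of rank one. So the clique number is at most $p$, and every $K_p$ contains a special edge. Two such graphs can then be joined along positive pairs without creating a $K_{2p}$.

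The main task is to show that $\alpha<\ell_0$ on $N$ vertices. The known bounds for flag graphs do not apply directly, since about half of the edges have been deleted. We adapt the compression method of~\cite{OAI,Dav,Chen,Wang} to an arbitrary mask. It confines the flags of an independent set to successively smaller sets, taken from successively smaller families. At the last stage, an independent set typically either has its types concentrated on a set of measure $\zeta$, which is too unlikely, or is forced to contain a special edge.

\section{Proofs of the Main Results}

\subsection{The construction}

A \emph{letter} is a pair $(a,b)$ of nonzero vectors in $\F_q^{d+1}$ with $a\cdot b=0$. Each flag is represented by $(q-1)^2$ letters, and there are at least $q^{2d+1}/2$ letters. Independently for each $i\in[N]$, choose a uniform letter $(a_i,b_i)$ and an independent type $\tau_i$ of law $\pi$. Define a graph $G_q$ on $[N]$ by joining $i<j$ with

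\medskip
\noindent$\bullet$ an \emph{ordinary} edge if $\tau_i,\tau_j$ are compatible, $a_i\cdot b_j=0$ and $a_j\cdot b_i\ne0$;

\noindent$\bullet$ a \emph{special} edge if $\tau_i\to\tau_j$, $a_i\cdot b_j=1$ and $a_j\cdot b_i\ne0$.

\medskip
\noindent A special edge has \emph{tail} $i$ and \emph{head} $j$.

\begin{proposition}\label{clique}
The graph $G_q$ is $K_{p+1}$-free, and each of its copies of $K_p$ contains a special edge.
\end{proposition}

\begin{proof}
We begin with Brada\v{c}'s observation. Suppose that nonzero vectors $a_i,b_i\in\F_q^D$, $i\in[m]$, satisfy $a_i\cdot b_j=0$ for $i\le j$ and $a_j\cdot b_i\ne0$ for $i<j$. Then $b_j$ annihilates $a_1,\dots,a_j$ but not $a_{j+1}$. So the $a_i$ are independent, and they lie in $b_m^\perp$. Thus $m\le D-1$. In particular, the ordinary edges contain no $K_p$.

Consider a clique with special edges, and let $X,Y$ be the sets of their tails and heads. We claim that every pair in $X\times Y$ is a special edge with its tail in $X$.

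Take special edges $ij$ and $i'j'$ of the clique, with tails $i,i'$. By Lemma~\ref{types}(ii), one of the four pairs between them is not positive. It consists of distinct vertices, so it is a special edge. Hence $\tau_{i'}$ is within $3\eta$ of $g^t\tau_i$ for some $t\in\mathbb Z/4\mathbb Z$. Then $\tau_{j'}$ is within $4\eta$ of $g^{t+1}\tau_i$, and $\tau_{i'}$ is within $4\eta$ of $g^{t-1}\tau_j$. A type within $4\eta$ of $g^2\tau$ is neither compatible with $\tau$ nor related to it by an arrow. This excludes $t=1,2,3$. So $\tau_{j'}$ is within $4\eta$ of $g\tau_i$. These two types are incompatible and $\tau_{j'}\not\to\tau_i$, which proves the claim.

It follows that all of $X$ precedes all of $Y$. For the vertices of the clique put
\[
a_i^+=(a_i,\mathbf 1_{i\in X}),\qquad b_i^+=(b_i,-\mathbf 1_{i\in Y}).
\]
Then $a_i^+\cdot b_j^+=0$ for $i\le j$, and $a_j^+\cdot b_i^+=a_j\cdot b_i\ne0$ for $i<j$. The observation with $D=d+2$ bounds the order of the clique by $p$.
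\end{proof}

\begin{proposition}\label{indep}
With probability $1-o(1)$ we have $\alpha(G_q)<\ell_0$.
\end{proposition}

Sections~\ref{s:flags}--\ref{s:indep} prove this proposition. We first deduce the theorems.

\subsection{$K_{kp}$-free: Proof of Theorems~\ref{main} and~\ref{general}}

Theorem~\ref{main} is the case $k=2$ of Theorem~\ref{general}. By Bertrand's postulate, choose $q$ with $n\le N=O(n)$. From $k$ independent copies of $G_q$ take initial segments $V_1,\dots,V_k$ of total size $n$. Up to rounding, let $V_1,V_2$ have size $2n/(3k-2)$ and the others size $3n/(3k-2)$. Join a vertex of $V_1$ to a vertex of $V_2$ if their types are positive. Join all other pairs of parts completely.

By Proposition~\ref{clique}, a clique has at most $p$ vertices in each part. If it had $p$ in both $V_1$ and $V_2$, it would contain a special edge in each, contrary to Lemma~\ref{types}(ii). So the graph is $K_{kp}$-free.

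Since $T=o(n)$, with probability $1-o(1)$ the empirical distribution of types in each part is within $o(1)$ of $\pi$ in total variation. By Lemma~\ref{types}(i), the number of edges is then at least
\[
\frac{2+12(k-2)+9\binom{k-2}2-o(1)}{(3k-2)^2}\,n^2=\left(\frac12\cdot\frac{3k-5}{3k-2}-o(1)\right)n^2.
\]
An independent set lies in $V_1\cup V_2$ or in one other part. By Proposition~\ref{indep}, with probability $1-o(1)$ its size is less than $2\ell_0$. Finally, \eqref{aks} gives $\Q(p,n)=\Omega(q\sigma\Lambda^2)$. Hence $2\ell_0=O(\Q(p,n)/\Lambda)\le f_p(n)$. \qed

\subsection{Measures on flags}\label{s:flags}

\begin{lemma}\label{labels}
Let $\mu$ be a measure on flags of mass at most $1$, with $\|\mu\|_\infty\le q^{-d}e^{-x}$. The flags with $u+w\le(d+1)\sigma+y$ have mass $O(e^{y-x}+e^{y/2-x})$.
\end{lemma}

\begin{proof}
For integers $s,t$, let $\alpha_s$ be the mass of points with $\lfloor u\rfloor=s$ and $\beta_t$ that of hyperplanes with $\lfloor w\rfloor=t$. There are at most $e^{s+1}\alpha_s$ and $e^{t+1}\beta_t$ of these. By~\eqref{mix} they form
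\[
O\big((e^{s+t}/q+q^{(d-1)/2}e^{(s+t)/2})\sqrt{\alpha_s\beta_t}\big)
\]
flags. For each fixed value of $s+t$ we have $\sum\sqrt{\alpha_s\beta_t}\le1$. Summing over $s+t\le(d+1)\sigma+y$ gives $O(q^d(e^y+e^{y/2}))$ flags.
\end{proof}

Let $\nu$ be a probability measure on flags $(a,b)$. For a flag $(a',b')$ put
\[
p_1=\nu(a\perp b'),\qquad p_2=\nu(a'\perp b),\qquad p_{12}=\nu(a\perp b'\text{ and }a'\perp b).
\]
Thus $p_1-p_{12}$ is its probability of conflict with an earlier linked flag of law $\nu$. Call $(a',b')$ \emph{$(\nu,L)$-frequent} if $p_1,p_2\le q^{-1/4}$ and $p_{12}\ge1/(qL)$. The next argument is taken from the proof of~\cite[Lemma 3.6]{Wang}.

\begin{lemma}\label{frequent}
Let $1\le L\le q^{1/20}$.

\noindent\emph{(i)} There are $O(L^2q^{2d}\|\nu\|_\infty)$ flags that are $(\nu,L)$-frequent.

\noindent\emph{(ii)} There is a family of $\exp(O(qL\sigma))$ sets of flags with the following property. For every $\nu$ and every probability measure $\lambda$ on the $(\nu,L)$-frequent flags, some member has size $O(L^2q^{2d}\|\nu\|_\infty)$ and $\lambda$-mass at least $1/2$.
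\end{lemma}

\begin{proof}
View $\nu$ as a matrix. The numbers $\delta=p_{12}-\theta(p_1+p_2)+\theta^2$ are entries of $M_0\nu^{\mathsf T}M_0$, so
\[
\sum\delta^2\le q^{2d-2}\|\nu\|_\infty.
\]
If $p_1,p_2\le4q^{-1/4}$, then $p_{12}\le|\delta|+8q^{-5/4}$. Frequent flags thus have $|\delta|\ge1/(2qL)$, proving (i).

Put $m=20d$ and $t=\lceil4mqL\rceil$. Each list of $t$ flags defines the set $D$ of flags for which the empirical values satisfy $p_1,p_2\le2q^{-1/4}$ and $p_{12}\ge m/t$. These sets form our family.

Draw the list independently from $\nu$. By Chernoff's inequality, each frequent flag lies in $D$ with probability at least $0.9$. A flag with $\max(p_1,p_2)>4q^{-1/4}$ lies in $D$ with probability at most $q^{-3d}$. Any other flag does so with probability at most
\[
\min\{1,(tp_{12})^m\}\le(2t\delta)^2+(16tq^{-5/4})^m\le(2t\delta)^2+q^{-3d}.
\]
There are at most $q^{2d}$ flags, so $\E|D|=O(L^2q^{2d}\|\nu\|_\infty)$. Markov's inequality, applied to $|D|$ and to $1-\lambda(D)$, gives (ii).
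\end{proof}

A system with few conflicts cannot spread its measures over many more than $q^d$ flags.

\begin{lemma}\label{spread}
Suppose that a system has conflict mass at most $\Delta\ell$, and put $x=10\log\Lambda+\Delta/\sqrt\Lambda$. The items of mass at most $q^{-d}e^{-x}$ have total mass at most $\varepsilon\ell$.
\end{lemma}

\begin{proof}
Suppose otherwise. Restrict the system to these items, and define labels using the restricted measures. Discard the items with $\max(u,w)>(d+1)\sigma$ or $u+w\le(d+1)\sigma+x/2$. By counting and Lemma~\ref{labels}, this loses mass $o(\varepsilon\ell)$. As some items remain, $x=O(\sigma)$.

By the pigeonhole principle we may confine each of $u,w$ to an interval of length $\sigma/10$ and keep mass $\Omega(\varepsilon\ell)$. There are then $\Omega(\varepsilon\ell)$ positions each carrying mass $\Omega(\varepsilon)$ and each involved in conflict mass $O(\Delta/\varepsilon)$. For such a position $i$, let $w_i$ be a median of $w$ on its remaining items. Some interval $[y,y+x/8]$ contains $w_i$ for a set $I$ of $\Omega(\varepsilon\ell x/\sigma)$ of these positions.

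By Lemma~\ref{turan}, some $i\in I$ is linked to at least $|I|/(4\rho)$ later positions of $I$. For one of them, say $j$, the conflict mass between $i$ and $j$ is $O(\Delta\rho/(\varepsilon|I|))$. Let $\nu$ be the normalized measure on the remaining items at $i$ with $w\le w_i$. Let $\lambda$ be that on the remaining items at $j$ with $w\ge w_j$. Each normalization costs a factor $O(1/\varepsilon)$, so
\begin{equation}\label{fewconf}
\E_\lambda(p_1-p_{12})=O\left(\frac{\Delta\rho\sigma}{\varepsilon^4\ell x}\right)=O\left(\frac{\rho}{\varepsilon^4q\sqrt\Lambda}\right)=o(1/q).
\end{equation}
The restrictions on the labels give
\begin{gather*}
\|\nu^{\pt}\|_\infty\|\lambda^{\hp}\|_\infty=O(\varepsilon^{-2}q^{-d-1}e^{-3x/8})=o(q^{-d-1}),\\
\|\nu^{\hp}\|_\infty\|\lambda^{\pt}\|_\infty=O(\varepsilon^{-2}q^{-d-0.9}).
\end{gather*}
By~\eqref{var} and its dual, with $\lambda$-probability $1-o(1)$ we have $1/(2q)\le p_1\le q^{-1/4}$ and $p_2\le q^{-1/4}$. By~\eqref{fewconf}, the $(\nu,4)$-frequent flags therefore have $\lambda$-mass $1-o(1)$. But Lemma~\ref{frequent}(i) bounds this mass by
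\[
O(q^{2d}\|\nu\|_\infty\|\lambda\|_\infty)=O(\varepsilon^{-2}e^{-2x})=o(1).\qedhere
\]
\end{proof}

\subsection{A covering lemma}

It is important that the family below depends neither on the mask nor on the measures.

\begin{lemma}\label{cover}
Let $Z^{200001}\le K\le\sigma/Z$. There is a family $\cD(K)$ of at most $\exp(q\sigma KZ^{26})$ sets of flags, each of size at most $q^de^{20K}$, with the following property. If a system has all atoms at most $q^{-d}e^K$ and conflict mass at most $\Lambda^{1/4}K\ell$, then for some $D\in\cD(K)$ the items with flag outside $D$ have mass at most $\ell/Z^2$.
\end{lemma}

\begin{proof}
Labels always refer to the original system. We build $D$ by a sequence of choices, each made from a family determined by the earlier choices. The \emph{cost} of a choice is the logarithm of the size of that family.

\medskip
\noindent\textit{Step 1: Cleaning.} By Lemma~\ref{labels} and counting, after discarding mass $o(\ell/Z^2)$ every item satisfies
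\begin{equation}\label{range}
u+w\ge(d+1)\sigma-4K,\qquad u,w\le(d+1/2)\sigma.
\end{equation}
Give an item the \emph{ranks} $r=\lfloor(u+2K)/\sigma\rfloor$ and $s=\lfloor(w+2K)/\sigma\rfloor$. Say that items $(i,a,b)$ and $(j,a',b')$, with $i<j$ linked, \emph{clash} if either they conflict, or $a\perp b'$ and $r+s\le d$. Here $r$ is taken from the first item and $s$ from the second.

The clash mass is at most a constant times the conflict mass. The argument follows~\cite[Lemma 3.2]{Wang}. Fix $i,j,a,b'$ with $a\perp b'$ and $r+s\le d$. The conditional law of $b$ given $a$ under $\mu_i$ has atoms at most $q^{r+1-d}e^{-K}$. That of $a'$ given $b'$ under $\mu_j$ has atoms at most $q^{s+1-d}e^{-K}$. A vector space of dimension $t$ has at most $2q^{t-1}$ projective points. So $d-r+1$ independent draws of $b$ are linearly independent with probability $1-o(1)$. Their intersection then has vector dimension $r\le d-s$, and contains $a'$ with probability $o(1)$. By the union bound, $\P(a'\not\perp b\mid a,b')\ge(1-o(1))/(d+1)$, as required.

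Discard every item that clashes with items of total mass above $\Lambda^{1/3}K$. This loses mass $O(\Lambda^{-1/12}\ell)=o(\ell/Z^2)$.

\medskip
\noindent\textit{Step 2: Donors and targets.} Put $m_0=qK\sqrt\Lambda$, so that $\ell/m_0\le e^K$. A \emph{donor} is a set of remaining items at one position, of mass at least $e^{-K}$. A \emph{target} for it is a set of remaining items at later linked positions, of mass at least $m_0$. We regard both as probability measures on flags. For either kind of set,
\begin{equation}\label{atoms}
\text{point atoms are at most }e^{K-\min u},\qquad\text{hyperplane atoms are at most }e^{K-\min w}.
\end{equation}
For independent samples from a donor and a target, Step~1 gives
\begin{equation}\label{clash}
\P(\text{clash})\le\Lambda^{-1/6}/q.
\end{equation}

Let $\cS$ be a set of remaining items, divided into at most $t$ parts, of mass $m\ge10\rho tm_0$. Then

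\begin{quote}
$(*)$ some part contains a donor that has a target in the same part, and also a target in $\cS$ of mass at least $m/(10\rho)$.
\end{quote}

\noindent Indeed, group the items by part and position. By Lemma~\ref{turan}, the groups failing one of these requirements have total mass at most $t\ell e^{-K}+3\rho tm_0+3m/10<m$.

We use $(*)$ in \emph{greedy runs}. In each round $\cS$ is the set of items not yet covered, and we cover a constant fraction of the large target. Once the uncovered mass is below $10\rho tm_0$, we discard it. A run has $O(\rho\log(\ell/m_0))=O(Z^4)$ rounds.

\medskip
\noindent\textit{Step 3: Items with $r+s\ge d+1$.} Treat each value of $r\in[d]$ separately. These items have $u\ge r\sigma-2K$ and $w\ge(d+1-r)\sigma-2K$. Perform a greedy run with $t=1$. Let $\nu,\lambda$ be the donor and target in a round, and put $L=2Z^{20}$.

By~\eqref{var} and~\eqref{atoms}, the flags with $\max(p_1,p_2)>q^{-1/4}$ have $\lambda$-mass $O(q^{-3/2}e^{6K})=o(1)$. By~\eqref{clash}, those with $p_1-p_{12}>1/(qL)$ also have mass $o(1)$. So one of the following holds.

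\medskip
\noindent$\bullet$ The $(\nu,L)$-frequent flags have $\lambda$-mass at least $1/3$. Lemma~\ref{frequent}(ii) covers half of this mass by $O(L^2q^de^{2K})$ flags, at cost $O(qL\sigma)$.

\medskip
\noindent$\bullet$ The flags with $p_1\le Z^{-20}/q$ have $\lambda$-mass at least $1/2$. Condition $\lambda$ on them. Its hyperplane atoms are at most $q^{r-d-1}e^{4K}$, and the point atoms of $\nu$ are at most $q^{-r}e^{3K}$. The dual of Lemma~\ref{sparse}, with the full domains, covers $0.9$ of this mass by $O(q^{d+1-r}e^{3K})$ hyperplanes, at cost $O(qK\sigma Z^{20})$.

\medskip
After this run and its dual, we have a set of at most $q^de^{3K}$ flags, and sets $U,V$ of points and hyperplanes with $|U||V|\le q^{d+1}e^{7K}$. Every remaining item of the class has its flag in the first set or in $U\times V$. By~\eqref{mix}, the latter contains $O(q^de^{7K})$ flags. Put all these flags into $D$.

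\medskip
\noindent\textit{Step 4: Items with $r+s\le d$.} Treat each pair $(r,s)$ separately. Within this class, \eqref{clash} bounds the probability that the point of a donor lies on the hyperplane of a target. Divide the items into parts according to the interval $[y,y+K)$, $y\in K\mathbb Z$, that contains $w$.

First, the items with $u+w\ge(d+1)\sigma+10K$ have mass $O(\rho m_0\sigma/K)$. Otherwise $(*)$ gives a donor $\nu$ and a target $\lambda$ among them, in one part. By~\eqref{atoms}, $\|\nu^{\pt}\|_\infty\|\lambda^{\hp}\|_\infty\le q^{-d-1}e^{-7K}$, and then \eqref{mix} contradicts~\eqref{clash}. Discard these items.

We now descend through the scales $G=2^jK$, from the least one with $G\ge(d+1)\sigma$ down to $K$. For each interval $I=[x,x+G)$ with $x\in G\mathbb Z\cap[0,(d+1)\sigma)$, we find sets $U_I,V_I$ containing the points and hyperplanes of all remaining items with $w\in I$, such that
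\begin{equation}\label{domains}
|U_I|\le q^{d+1}e^{-x+8K},\qquad|V_I|\le e^{x+G+8K}.
\end{equation}
At the first scale take all points and all hyperplanes.

Let $I'$ be one half of $I$. To find $V_{I'}$, perform a greedy run on the items with $w\in I'$, which form at most $G/K$ parts. In a round, $(*)$ gives a donor $\nu$ in a part $[y,y+K)$, a target $\lambda_0$ in that part, and a large target $\lambda$. By~\eqref{range} and~\eqref{atoms},
\[
\|\nu^{\pt}\|_\infty\le1/m,\quad\|\lambda_0^{\hp}\|_\infty\le1/m',\qquad\text{where }m=q^{d+1}e^{-y-6K},\ m'=e^{y-K}.
\]
Record $y$ and apply Lemma~\ref{sparse} with domains $U_I,V_I$. At cost $O(qKGZ^{20})$ it gives a set $W$ of $O(me^{7K})$ points with $\nu^{\pt}(W)\ge0.9$. Let $\nu'$ be $\nu^{\pt}$ conditioned on $W$. Its atoms are at most $2/m$.

Draw $v=\lceil16q(G+8K)\rceil$ independent points from $\nu'$. Let $Y$ be the set of hyperplanes in $V_I$ containing fewer than $v/(4q)$ of them. (This test comes from~\cite{OAI}; see~\cite[Lemma 5.2]{Chen}.) By~\eqref{clash} and Markov's inequality, $\E\lambda^{\hp}(Y)=1-o(1)$. By~\eqref{var}, only $O(q^{d+1}/m)$ hyperplanes have $\nu'$-mass below $1/(2q)$. Each of the others belongs to $Y$ with probability at most $e^{-v/(16q)}$. Thus $\E|Y|=O(e^{y+6K})$, and with probability at least $1/2$,
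\[
|Y|\le e^{y+7K},\qquad\lambda^{\hp}(Y)\ge0.9.
\]
If the points are instead drawn uniformly from $W$, this event has probability at least
\[
\tfrac12\big(m/(2|W|)\big)^v=\exp(-O(qKG)).
\]
The law of $Y$ now depends only on $W$, $V_I$ and $v$. By Lemma~\ref{table}, at cost $O(qKG)$ we can choose at most $e^{y+7K}$ hyperplanes covering $0.8$ of $\lambda$.

The union of these sets over the $O(Z^4)$ rounds is $V_{I'}$. It satisfies~\eqref{domains} for $I'$.

The dual run gives $U_{I'}$. There the donor has hyperplane atoms at most $1/m'$, its target in the same part has point atoms at most $1/m$, and $W$ consists of $O(m'e^{7K})$ hyperplanes. Each round yields $O(q^{d+1}e^{-y+K})$ points, so~\eqref{domains} holds again.

At the last scale, \eqref{mix} and~\eqref{domains} show that each $U_I\times V_I$ contains $O(q^de^{17K})$ flags. Put them all into $D$.

\medskip
\noindent\textit{Step 5: Totals.} We have $|D|=O(\sigma q^de^{17K})\le q^de^{20K}$. There are $O(Z)$ scales, with $O(\sigma/G)$ intervals at scale $G$. Steps~3 and~4 therefore discard mass
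\[
O(Z\rho m_0\sigma/K)=O(Z^4\ell/\sqrt\Lambda)=o(\ell/Z^2).
\]
Their total cost is $O(q\sigma KZ^{25})$. This includes recording the number of rounds, the alternative used in each round of Step~3, and the values of $y$. Let $\cD(K)$ consist of all possible outcomes.
\end{proof}

\subsection{From independent sets to systems}

Fix a list $\tau\in\cT^\ell$. By Lemma~\ref{types}(iv), compatibility defines a mask on $[\ell]$. A \emph{word} is a list of $\ell$ letters. It is \emph{$\tau$-independent} if it spans no ordinary or special edge when its positions are given the types $\tau$. Its ordinary edges are exactly the conflicts. Put
\[
B(\ell,K)=(q^{d+2}\Lambda^{-3d})^\ell e^{-q\sigma K}.
\]
The next proof uses the standard fact that conditioning on a few random coordinates reduces pairwise correlations; see~\cite{RT}.

\begin{lemma}\label{pin}
Let $Z\le K\le d\sigma$, put $\Gamma=\log\Lambda+\varepsilon K$, and let $D$ be a set of at most $q^de^K$ flags. Let $\cW$ be a family of at least $B(\ell,K)$ words that are $\tau$-independent and have all their flags in $D$. Then:

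\noindent\emph{(i)} $|\cW|\le(q^{d+2}e^{O(\Gamma)})^\ell$.

\noindent\emph{(ii)} The uniform measure on some nonempty subfamily of $\cW$ has marginals $\mu_1,\dots,\mu_\ell$ with the following properties. Independent letters with these laws span $O(K\ell/\varepsilon)$ edges in expectation, and
\[
\sum_i\mu_i\{x:\mu_i(x)>q^{-d-2}e^{Z^2\Gamma}\}=O(\ell/Z^2).
\]
\end{lemma}

\begin{proof}
Let $X$ be uniform on $\cW$, and reveal its letters in an independent uniformly random order. Let $\phi(s)$ be the entropy of the next letter, given the order and the first $s$ letters. Put $h_0=(d+2)\sigma$. The function $\phi$ is nonincreasing, $\phi(0)\le h_0+K$, and
\[
\sum_{s<\ell}\phi(s)=\log|\cW|\ge\ell(h_0-O(\Gamma)).
\]
For $t=\lceil\varepsilon\ell\rceil$, this gives $\phi(t)\ge h_0-O(\Gamma)$. So there is $s<t$ with
\[
\phi(s)\ge h_0-O(\Gamma),\qquad\phi(s)-\phi(s+1)=O(K/t).
\]

Condition on the first $s$ positions and their letters, and let $\mu_i$ be the resulting marginals. Let $\Delta\ell$ be the expected number of edges spanned by independent letters with these laws. Revealed positions contribute nothing to it.

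For two unrevealed positions, an edge has probability zero under their joint law. If its probability under the product law is $\beta$, their mutual information is thus at least $-\log(1-\beta)\ge\beta$. The average mutual information is $\phi(s)-\phi(s+1)$. Hence $\E\Delta=O(K/\varepsilon)$, where the expectation is over the conditioning.

Let $F_i=-\log\mu_i(X_i)$, and let $f_i$ be the negative logarithm of the conditional probability of the flag of $X_i$. If a variable $Y$ with law $\mu$ takes at most $m$ values, then $\E(-\log\mu(Y)-\log m)_+\le1$. We apply this to the representatives of a flag and to the flags of $D$. It gives
\[
\E(F_i-f_i-2\sigma)_+\le1,\qquad\E(f_i-d\sigma-K)_+\le1.
\]
Together with Lemma~\ref{spread}, applied under each conditioning, this yields
\[
\E\sum_i(F_i-h_0)_+\le\ell\big(10\log\Lambda+\E\Delta/\sqrt\Lambda+\varepsilon K+2\big)=O(\Gamma\ell).
\]
The average of $F_i$ over unrevealed positions has expectation $\phi(s)$. So $\phi(s)\le h_0+O(\Gamma)$, and (i) follows from $\log|\cW|\le s(h_0+K)+(\ell-s)\phi(s)$.

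The lower bound on $\phi(s)$ now shows that the sum of $(h_0-F_i)_+$ over unrevealed positions has expectation $O(\Gamma\ell)$. The expected number of positions with $F_i<h_0-Z^2\Gamma$ is therefore at most $s+O(\ell/Z^2)=O(\ell/Z^2)$. By Markov's inequality, some outcome of the conditioning satisfies both assertions of (ii).
\end{proof}

Call $\tau\in\cT^\ell$ \emph{balanced} if every $A\subseteq\cT$ with $\pi(A)\le\zeta$ contains fewer than $\ell/\log Z$ of its entries. A list of independent types is unbalanced with probability at most
\begin{equation}\label{unbalanced}
2^T2^\ell\zeta^{\ell/\log Z}\le\exp(-Z^{0.38}\ell).
\end{equation}
The following lemma is where the special edges reduce the independence number.

\begin{lemma}\label{special}
Let $Z^3\le K\le Z^{200030}$, let $|D|\le q^de^K$, and let $\tau$ be balanced. Fewer than $B(\ell,K)$ words are $\tau$-independent and have all their flags in $D$.
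\end{lemma}

\begin{proof}
Suppose otherwise, and take the marginals from Lemma~\ref{pin}(ii). Here $Z^2\Gamma\le K$. Delete the letters of mass above $q^{-d-2}e^K$, and then the flags of remaining mass below $q^{-d}e^{-2K}$. This loses total mass $o(\ell)$. Every flag now has mass at most $q^{-d}e^K$. Given its flag, every letter has conditional probability at most $e^{3K}/q^2$.

Define labels from these measures. By Lemma~\ref{labels}, all but $o(\ell)$ of the mass satisfies~\eqref{range}. By the pigeonhole principle, there are $u_0,w_0$ with $u_0+w_0\ge(d+3/4)\sigma$ such that the items with $u\ge u_0$ and $w\ge w_0$ have mass $\Omega(\ell)$. Keep only these. There is a set $I$ of $\Omega(\ell)$ positions that each carry mass $\Omega(1)$.

Take $i<j$ in $I$, with independent letters $(a,b)$ and $(a',b')$ from the retained measures. The vectors $a$ and $b'$ have atoms at most $e^{3K-u_0}/q$ and $e^{3K-w_0}/q$. The product of these bounds is at most $q^{-d-2.7}$. Apply~\eqref{mix} in $\PG(d+1,q)$ to the point $(a,1)$ and the hyperplane $(b',-1)$. The pairs with $a\cdot b'=1$ have mass at least
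\[
\Omega(1/q)-q^{d/2}q^{-(d+2.7)/2}=\Omega(1/q).
\]
By~\eqref{mix} in $\PG(d,q)$, the pairs with $a'\cdot b=0$ have mass at most $2q^{-7/8}$. Given the two flags, the probability that $a\cdot b'=1$ is at most $e^{6K}/q$. So the pairs satisfying both equations have mass $o(1/q)$. If $\tau_i\to\tau_j$, then $ij$ is therefore a special edge with probability $\Omega(1/q)$.

Split $I$ into its earlier and later halves. In each half, the types occurring at least $|I|/(5T)$ times account for $\Omega(\ell)$ positions. Since $\tau$ is balanced, they form a set of $\pi$-measure above $\zeta$. Lemma~\ref{types}(iii) gives $\Omega(\ell^2/T^2)$ pairs $i<j$ in $I$ with $\tau_i\to\tau_j$. The expected number of special edges is thus
\[
\Omega\big(\ell^2/(T^2q)\big)\ge\ell\sigma^{1-o(1)}.
\]
This contradicts the bound $O(K\ell/\varepsilon)=\ell\sigma^{o(1)}$ of Lemma~\ref{pin}(ii).
\end{proof}

\subsection{The independence number: Proof of Proposition~\ref{indep}}\label{s:indep}

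Put $K_j=2^{-j}d\sigma$, and let $J\le2Z$ be the first index with $K_J\le Z^{200030}$. For $j\le J$ put $\ell_j=\ell_0-j\lfloor\ell_0/(10Z)\rfloor\ge\ell_0/2$. Let $\cD_0$ have the set of all flags as its only member. For $1\le j\le J$, let $\cD_j=\cD(K_j/Z^{26})$ be given by Lemma~\ref{cover}. Then $|\cD_j|\le e^{q\sigma K_j}$, and its members have size at most $q^de^{K_j}$.

For $D\in\cD_j$ and $\tau\in\cT^{\ell_j}$, let $\cW(j,D,\tau)$ be the family of $\tau$-independent words with all their flags in $D$. If $j<J$, we further require that no member of $\cD_{j+1}$ contain the flags at $\ell_{j+1}$ positions of the word. By repeatedly passing to subsets, every independent set of size $\ell_0$ in $G_q$ contains a set with some type list $\tau$ and with its word in some $\cW(j,D,\tau)$.

We claim that
\begin{equation}\label{few}
|\cW(j,D,\tau)|<B(\ell_j,K_j)
\end{equation}
unless $j=J$ and $\tau$ is unbalanced. For $j=J$ this is Lemma~\ref{special}.

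Suppose that~\eqref{few} fails for some $j<J$. Apply Lemma~\ref{pin}(ii) with $K_j$, and delete the letters of mass above $q^{-d-2}e^{Z^2\Gamma}$. Put $K=K_{j+1}/Z^{26}$, so that $Z^2\Gamma\le K$. The resulting system on flags has atoms at most $q^{-d}e^K$ and conflict mass $O(K_j\ell_j/\varepsilon)\le\Lambda^{1/4}K\ell_j$. Lemma~\ref{cover} gives $D'\in\cD_{j+1}$ such that a random word of the subfamily has, in expectation, $O(\ell_j/Z^2)$ flags outside $D'$. This is less than $\ell_j-\ell_{j+1}$, contrary to the definition of $\cW(j,D,\tau)$. The claim follows.

We finish with a union bound. There are at most $(2eq^{d-1}\Lambda^{2d})^{\ell_j}$ sets of $\ell_j$ vertices. Each spells a given word with probability at most $(2q^{-2d-1})^{\ell_j}$, independently of its types. The families satisfying~\eqref{few} therefore contribute at most
\[
\sum_{j\le J}(4eq^{-d-2}\Lambda^{2d})^{\ell_j}|\cD_j|B(\ell_j,K_j)\le\sum_{j\le J}(4e\Lambda^{-d})^{\ell_j}=o(1).
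\]
For $j=J$ and unbalanced $\tau$, Lemma~\ref{pin}(i) gives $|\cW(J,D,\tau)|\le(q^{d+2}\Lambda^{O(1)})^{\ell_J}$. Also $|\cD_J|\le e^{\ell_J}$. By~\eqref{unbalanced}, these families contribute at most
\[
\big(\Lambda^{O(1)}\exp(-Z^{0.38})\big)^{\ell_J}=o(1).
\]
This completes the proof. \qed

\section{Concluding Remarks}

Our results do not determine the exact densities. For $K_{2p}$ they leave
\[
\frac18\le\rho\tau(K_{2p},o(\Q(p,n)))\le\frac{p-1}{4p}.
\]
It is conjectured in~\cite{BCMM} that the upper bound is attained for $p=3,4$. The present construction cannot exceed $1/8$, because the ends of a special edge have almost disjoint neighborhoods in the other part.

\begin{problem}
Is $\rho\tau(K_{2p},o(\Q(p,n)))>1/8$ for some $p$?
\end{problem}

The length of the intermediate phase is also not determined. Lemma~\ref{special} needs the number of types to be less than a small power of $\log n$. This limits the dimension of the sphere, and with it the factor gained over $\Q(p,n)$. On the other side, dependent random choice~\cite{BHS} gives density $0$ at $\Q(p,ne^{-\omega(n)\sqrt{\log n}})$ whenever $\omega(n)\to\infty$.

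\begin{problem}
Is $\rho\tau(K_{2p},\Q(p,n)/\log n)>0$ for every $p$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi. A note on Ramsey numbers. \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.

\bibitem{BCMM} J. Balogh, C. Chen, G. McCourt and C. Murley. Ramsey-Tur\'an problems with small independence numbers. arXiv:2207.10545.

\bibitem{BHS} J. Balogh, P. Hu and M. Simonovits. Phase transitions in Ramsey-Tur\'an theory. \emph{J. Combin. Theory Ser. B} 114 (2015), 148--169.

\bibitem{BL} J. Balogh and J. Lenz. On the Ramsey-Tur\'an numbers of graphs and hypergraphs. \emph{Israel J. Math.} 194 (2013), 45--68.

\bibitem{BE} B. Bollob\'as and P. Erd\H{o}s. On a Ramsey-Tur\'an type problem. \emph{J. Combin. Theory Ser. B} 21 (1976), 166--168.

\bibitem{Br} D. Brada\v{c}. Off-diagonal Ramsey numbers. arXiv:2605.28793.

\bibitem{Chen} K. Chen. Improved bounds for off-diagonal Ramsey numbers. arXiv:2612.25670.

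\bibitem{Dav} Davis and OpenAI Codex (curators). Off-diagonal Ramsey numbers for fixed clique size. \emph{Solved conjectures}, online research notes, 2026.

\bibitem{EHSSS} P. Erd\H{o}s, A. Hajnal, M. Simonovits, V. T. S\'os and E. Szemer\'edi. Tur\'an-Ramsey theorems and $K_p$-independence numbers. \emph{Combin. Probab. Comput.} 3 (1994), 297--325.

\bibitem{EHSS} P. Erd\H{o}s, A. Hajnal, V. T. S\'os and E. Szemer\'edi. More results on Ramsey-Tur\'an type problems. \emph{Combinatorica} 3 (1983), 69--81.

\bibitem{KKL} J. Kim, Y. Kim and H. Liu. Two conjectures in Ramsey-Tur\'an theory. \emph{SIAM J. Discrete Math.} 33 (2019), 564--586.

\bibitem{Led} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{LRSS} H. Liu, C. Reiher, M. Sharifzadeh and K. Staden. Geometric constructions for Ramsey-Tur\'an theory. arXiv:2103.10423.

\bibitem{MV} S. Mattheus and J. Verstra\"ete. The asymptotics of $r(4,t)$. \emph{Ann. of Math.} 199 (2024), 919--941.

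\bibitem{OAI} OpenAI. Sharp logarithmic exponents for fixed off-diagonal Ramsey numbers. Preprint, 2026.

\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{Proc. SODA} (2012), 373--387.

\bibitem{Sud} B. Sudakov. A few remarks on Ramsey-Tur\'an-type problems. \emph{J. Combin. Theory Ser. B} 88 (2003), 99--106.

\bibitem{Sz} E. Szemer\'edi. On graphs containing no complete subgraph with 4 vertices (in Hungarian). \emph{Mat. Lapok} 23 (1972), 113--116.

\bibitem{Wang} P. Wang. Iterated logarithms in mixed off-diagonal Ramsey numbers. arXiv:2612.48756.

\end{thebibliography}

\end{document}
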